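\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[A measurable saturated compensation function]
{A short proof of the existence of a measurable saturated compensation function between subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yayama's theorem that every factor map between subshifts has a bounded Borel measurable saturated compensation function, including the description of its equilibrium states. The proof uses only Birkhoff's ergodic theorem and basic properties of entropy. In place of the relative variational principle, we lift an invariant measure to the full shift by choosing preimages of its blocks independently. As applications, we recover the dimension formula for invariant sets of a diagonal toral endomorphism and give a short proof of Feng's uniqueness theorem for the measure of full dimension.
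\end{abstract}

\maketitle

\section{Introduction}

Consider a factor map $\pi:(X,\sigma_X)\to(Y,\sigma_Y)$ between subshifts. Given a bounded Borel function $G$ on $Y$, one calls $G\circ\pi$ a \emph{measurable saturated compensation function} when, for every $\phi\in C(Y)$,
$$\sup_{\mu\in M(X,\sigma_X)}\Big\{h_\mu(\sigma_X)+\int (G+\phi)\circ\pi\,d\mu\Big\}
=\sup_{\nu\in M(Y,\sigma_Y)}\Big\{h_\nu(\sigma_Y)+\int\phi\,d\nu\Big\}.$$
Continuous compensation functions go back to Boyle and Tuncel \cite{BT} and Walters \cite{Wcom}. Shin \cite{S1} showed that a continuous $G$ need not exist, even for shifts of finite type. Yayama \cite[Theorem 3.2]{Y} proved that $G=-F$ always works, where $F=P(\sigma_X,\pi,0)$ is the relative pressure of the zero function, and characterized the equilibrium states. In this paper we give an elementary proof of that theorem in its full generality (Theorem \ref{main}).

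The difficulty lies in showing that $h_\nu(\sigma_Y)+\int F\,d\nu$ is the largest entropy of an invariant lift of $\nu$. In \cite{Y} this is quoted from the relative variational principle of Ledrappier and Walters \cite{LW}, and further results of Walters \cite{Wcom} and Shin \cite{S2} supply a maximizing lift for ergodic $\nu$. The most direct earlier argument that we know is due to Feng \cite[Proposition 3.6]{F}. He distributes the mass of each $k$-block of $Y$ evenly over its preimages and follows the method of Misiurewicz \cite{M}. Thus he averages non-invariant measures, shows that the limit is invariant and projects to $\nu$, and controls its entropy by an estimate involving two block lengths \cite[Lemma 2.4]{CFH}. His result concerns preimages of finite words, whereas $F$ counts words that occur in the fibre of an infinite sequence, so a further step is needed to reach $F$. For irreducible shifts of finite type the two counts were compared by Petersen and Shin \cite{PS}.

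We keep Feng's distribution on one block, but repeat it independently on \emph{all} consecutive $k$-blocks and allow the resulting sequence to leave $X$. After a random shift, the measure obtained is already invariant, projects exactly to $\nu$, and has enough entropy. Its only defect is that a forbidden word has probability $O(1/k)$, and this disappears in the limit. Together with one application of the chain rule, this proves the theorem. We need no Misiurewicz estimate, variational principle, subadditive ergodic theorem or reduction to ergodic measures, and the comparison of the two counts comes out as a corollary. Independent blocks with a random phase are a classical device in information theory \cite{Gray,Shields} and in lattice statistical mechanics \cite{Israel}. Our contribution is their use here. The upper bound is the usual counting in fibres, as in \cite{LW}.

The proof occupies Section \ref{existence}, after the definitions in Section \ref{background}. Section \ref{applications} is not needed for it. There we recover the results of \cite{Y} on subadditive potentials, weighted entropy and Hausdorff dimension. We also give a short proof that the measure of maximal weighted entropy is unique under weak specification. This was asked by Gatzouras and Peres \cite{GP} for irreducible shifts of finite type, established in special cases in \cite{Y}, and proved by Feng \cite{F}.

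\section{Background}\label{background}

A subshift is a nonempty closed set $X\subseteq A^{\N}$ with $\sigma X\subseteq X$, where $\sigma$ is the left shift and $A$ is the finite set of symbols occurring in $X$. We write $x_i^j=x_i\cdots x_j$, $B_n(X)$ for the set of words of length $n$ occurring in $X$, and $[w]$ for the cylinder of a word $w$ in $A^{\N}$. We abbreviate the set of invariant Borel probability measures to $M(X)$ and $h_\mu(\sigma)$ to $h(\mu)$. A factor map is a continuous surjection $\pi:X\to Y$ commuting with the shifts. Passing to a higher block presentation of $X$ is a conjugacy and does not affect Theorem \ref{main}. So we assume, as in \cite{Y}, that $\pi$ acts symbol by symbol. It is then defined on words and on all of $A^{\N}$.

A \emph{lift} of $\nu\in M(Y)$ is a measure $\mu\in M(X)$ with $\pi\mu=\nu$. It has \emph{maximal relative entropy} if no lift of $\nu$ has larger entropy. An \emph{equilibrium state} for a bounded Borel function $f$ is an invariant measure maximizing $h(\mu)+\int f\,d\mu$.

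For $y\in Y$, put
$$D_n(y)=\{x_1^n: x\in X,\ \pi x=y\},\qquad E_n(y)=\{u\in B_n(X):\pi u=y_1^n\}.$$
Then $\emptyset\ne D_n(y)\subseteq E_n(y)$. By definition, the relative pressure $F(y)=P(\sigma_X,\pi,0)(y)$ is the limit, as $\epsilon\to0$, of the upper exponential growth rate of the largest size of an $(n,\epsilon)$ separated subset of $\pi^{-1}(y)$. In the usual metric, two points are $(n,2^{-r})$ separated exactly when their first $n+r-1$ symbols do not all agree. For $\epsilon=2^{-r}$ the largest size is therefore $|D_{n+r-1}(y)|$, and we obtain the formula of \cite[Theorem 4.6]{Wcom}:
\begin{equation}\label{defF}
F(y)=\limsup_{n\to\infty}\frac1n\log|D_n(y)|.
\end{equation}

We use the elementary rules for the Shannon entropy $H$, and the following two facts \cite[Chapter 4]{Wtext}. If $x$ is a random sequence with invariant law $\mu$, then
\begin{align}
h(\mu)&=\lim_{n\to\infty}\frac1nH(x_1^n)=\inf_{n\ge1}\frac1nH(x_1^n),\label{inf}\\
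n\,h(\mu)&=H(x_1^n\mid\sigma^nx)\quad\text{for all }n\ge1.\label{future}
\end{align}
By (\ref{inf}), $h$ is upper semi-continuous on the weak* compact set $M(A^{\N})$. We also use Birkhoff's theorem: under any map preserving a probability measure, the ergodic averages of a bounded measurable function converge almost everywhere to a function with the same integral.

\section{Construction of a measurable saturated compensation function}\label{existence}

Throughout, $\pi:X\to Y$ is a factor map between arbitrary subshifts. A word $u$ lies in $D_n(y)$ exactly when $y$ lies in the compact set $\pi(X\cap[u])$. Hence $|D_n|$ is a Borel function, and by (\ref{defF}) so is $F$, with $0\le F\le\log|A|$.

\begin{lemma}\label{upper}
Every lift $\mu$ of $\nu\in M(Y)$ satisfies $h(\mu)\le h(\nu)+\int F\,d\nu$.
\end{lemma}

\begin{proof}
Let $x$ have law $\mu$ and let $y=\pi x$. Note that $\sigma^nx$ determines $\sigma^ny$, and that $x_1^n\in D_n(y)$. By (\ref{future}) and the chain rule,
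\begin{equation}\label{chain}
\begin{split}
n\,h(\mu)&=H(y_1^n\mid\sigma^nx)+H(x_1^n\mid y_1^n,\sigma^nx)\\
&\le H(y_1^n\mid\sigma^ny)+H(x_1^n\mid y)\le n\,h(\nu)+\int\log|D_n|\,d\nu.
\end{split}
\end{equation}
Divide by $n$ and apply Fatou's lemma, in its $\limsup$ form, to the uniformly bounded functions $\frac1n\log|D_n|$.
\end{proof}

\begin{lemma}\label{lower}
Every $\nu\in M(Y)$ has a lift $\mu$ with $h(\mu)\ge h(\nu)+\int F\,d\nu$.
\end{lemma}

\begin{proof}
Fix $k\ge1$ and put $c_k=\frac1k\int\log|E_k|\,d\nu$. Cutting a word into $k$-blocks gives
\begin{equation}\label{cut}
|D_n(y)|\le|E_n(y)|\le|A|^k\prod_{0\le j<\lfloor n/k\rfloor}|E_k(\sigma^{jk}y)|,
\end{equation}
so $\int F\,d\nu\le c_k$ by Birkhoff's theorem for $\sigma^k$.

Let $y$ have law $\nu$. Given $y$, choose words $u_j\in E_k(\sigma^{jk}y)$, $j\ge0$, uniformly and independently, and let $z=u_0u_1u_2\cdots\in A^{\N}$. Let $\mu_k$ be the law of $\sigma^Jz$, where $J$ is uniform on $\{0,\dots,k-1\}$ and independent of $z$. Since $\sigma^kz$ has the same law as $z$, and $\pi z=y$, we have $\mu_k\in M(A^{\N})$ and $\pi\mu_k=\nu$.

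Let $n$ be a multiple of $k$. Given $y_1^n$, the word $z_1^n$ is uniform on $\prod_{j<n/k}E_k(\sigma^{jk}y)$, so $H(z_1^n)=H(y_1^n)+nc_k$. The shift by $J$ discards fewer than $k$ symbols of $z_1^n$, so
\begin{equation}\label{phase}
H(z_{J+1}^{J+n})\ge H(z_{J+1}^{J+n}\mid J)\ge H(z_1^n)-k\log|A|.
\end{equation}
Dividing by $n$ and letting $n\to\infty$, we get
\begin{equation}\label{entropy}
h(\mu_k)\ge h(\nu)+c_k\ge h(\nu)+\int F\,d\nu.
\end{equation}

Let $\mu\in M(A^{\N})$ be a limit point of $\mu_k$ as $k\to\infty$. Then $\pi\mu=\nu$, and $h(\mu)\ge h(\nu)+\int F\,d\nu$ by upper semi-continuity. It remains to see that $\mu(X)=1$. Let $w\in A^r\setminus B_r(X)$. If $J+r\le k$, then $z_{J+1}^{J+r}$ is a subword of $u_0\in B_k(X)$ and cannot equal $w$. Hence $\mu_k[w]\le r/k$ and $\mu[w]=0$. These countably many cylinders cover the complement of $X$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.2]{Y}}]\label{main}
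Let $\pi:X\to Y$ be a factor map between subshifts. The function $F=P(\sigma_X,\pi,0)$ is bounded and Borel measurable, and for each $\phi\in C(Y)$,
\begin{equation}\label{compensation}
\sup_{\mu\in M(X)}\Big\{h(\mu)+\int(\phi-F)\circ\pi\,d\mu\Big\}
=\sup_{\nu\in M(Y)}\Big\{h(\nu)+\int\phi\,d\nu\Big\}.
\end{equation}
Equilibrium states for $(\phi-F)\circ\pi$ exist. They are exactly the measures $\mu\in M(X)$ such that (i) $\pi\mu$ is an equilibrium state for $\phi$ and (ii) $\mu$ has maximal relative entropy over $\pi\mu$.
\end{theorem}

\begin{proof}
Boundedness and measurability were shown above. For $\mu\in M(X)$, put
$$\delta(\mu)=h(\pi\mu)+\int F\,d\pi\mu-h(\mu).$$
By Lemmas \ref{upper} and \ref{lower}, $\delta\ge0$ and every $\nu\in M(Y)$ has a lift with $\delta=0$. Thus $\delta(\mu)=0$ is equivalent to (ii). Now the identity
$$h(\mu)+\int(\phi-F)\circ\pi\,d\mu=\Big(h(\pi\mu)+\int\phi\,d\pi\mu\Big)-\delta(\mu)$$
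gives (\ref{compensation}), and shows that $\mu$ attains the supremum exactly when (i) holds and $\delta(\mu)=0$. Finally, $\phi$ has an equilibrium state by upper semi-continuity, and we may take a lift of it with $\delta=0$.
\end{proof}

The proof also compares the two ways of counting preimages. The next statement was proved in \cite{PS} for irreducible shifts of finite type. In general it can also be obtained by combining \cite{LW} and \cite{F}.

\begin{corollary}\label{counts}
For every $\nu\in M(Y)$,
$$\int F\,d\nu=\lim_{n\to\infty}\frac1n\int\log|D_n|\,d\nu=\lim_{n\to\infty}\frac1n\int\log|E_n|\,d\nu,$$
and $F=\limsup_n\frac1n\log|E_n|$ almost everywhere with respect to $\nu$.
\end{corollary}

\begin{proof}
In Lemma \ref{lower}, take $\mu$ along a subsequence on which $c_k$ tends to its upper limit. By (\ref{entropy}), Lemma \ref{upper} and (\ref{chain}), for every $n$,
$$\limsup_{k\to\infty}c_k\le h(\mu)-h(\nu)=\int F\,d\nu\le\frac1n\int\log|D_n|\,d\nu\le c_n.$$
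This gives both limits. The function $\limsup_n\frac1n\log|E_n|$ is at least $F$. By (\ref{cut}) and Birkhoff's theorem its integral is at most $\inf_kc_k=\int F\,d\nu$.
\end{proof}

\section{Applications---weighted entropy and dimensions of carpets}\label{applications}

The proof of Theorem \ref{main} is unchanged if $\int\phi\,d\nu$ is replaced by any upper semi-continuous function $L:M(Y)\to[-\infty,\infty)$ that is not identically $-\infty$. For a subadditive sequence of continuous functions $\phi_n$ we may take $L(\nu)=\inf_n\frac1n\int\phi_n\,d\nu$. This gives \cite[Theorem 3.8]{Y}, the case $L\equiv-\infty$ being trivial.

Next fix $\alpha>0$ and put $\theta=1/(\alpha+1)$. We normalize the weighted entropy $h(\mu)+\alpha h(\pi\mu)$ as
$$h^\theta(\mu)=\theta h(\mu)+(1-\theta)h(\pi\mu),\qquad P=\sup_{\mu\in M(X)}h^\theta(\mu).$$
The function $h^\theta$ is affine and upper semi-continuous. Its maximizers therefore form a nonempty compact face of $M(X)$, whose extreme points are ergodic. For $v\in B_n(Y)$, let $N(v)$ be the number of its preimages in $B_n(X)$, and set $S_n=\sum_{v\in B_n(Y)}N(v)^\theta$. The following theorem contains \cite[Theorem 3.12]{Y}. Its last equality also follows from \cite[Section 3]{F}.

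\begin{theorem}\label{weighted}
We have
\begin{align*}
P&=\sup_{\nu\in M(Y)}\Big\{h(\nu)+\theta\int F\,d\nu\Big\}\\
&=\sup_{\mu\in M(X)}\Big\{h(\mu)-(1-\theta)\int F\circ\pi\,d\mu\Big\}
=\lim_{n\to\infty}\frac1n\log S_n.
\end{align*}
The maximizers of $h^\theta$ are the equilibrium states for $-(1-\theta)F\circ\pi$. They are also the lifts of maximal relative entropy of the equilibrium states for $\theta F$.
\end{theorem}

\begin{proof}
Put $Q(\nu)=h(\nu)+\theta\int F\,d\nu$. Then
$$h^\theta(\mu)=Q(\pi\mu)-\theta\delta(\mu),\qquad
h(\mu)-(1-\theta)\int F\circ\pi\,d\mu=Q(\pi\mu)-\delta(\mu).$$
As in Theorem \ref{main}, this proves everything except the last equality.

For a random word $u\in B_n(X)$, write $H^\theta(u)=\theta H(u)+(1-\theta)H(\pi u)$. By Jensen's inequality,
\begin{equation}\label{jensen}
H^\theta(u)=H(\pi u)+\theta H(u\mid\pi u)\le H(\pi u)+\theta\,\mathbb E\log N(\pi u)\le\log S_n.
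\end{equation}
Equality holds when $\pi u=v$ has probability $N(v)^\theta/S_n$ and $u$ is uniform given $\pi u$. Call such a $u$ \emph{optimal}. By (\ref{inf}) and (\ref{jensen}), $nP\le\log S_n$.

Conversely, let $z$ be a concatenation of independent optimal words of length $k$, and let $\mu_k$ be the law of $\sigma^Jz$ as in Lemma \ref{lower}. Applying (\ref{phase}) to $z$ and to $\pi z$ gives $h^\theta(\mu_k)\ge\frac1k\log S_k$. As before, every limit point of $\mu_k$ lies in $M(X)$. Upper semi-continuity gives $P\ge\limsup_k\frac1k\log S_k$.
\end{proof}

We say that $X$ has \emph{weak specification} if there is $p\geq 0$ such that any two words $u,v$ of $X$ can be joined into a word $ugv$ of $X$ with $|g|\le p$. Irreducible shifts of finite type have this property. The next theorem is the uniqueness statement of \cite[Theorem 1.1]{F} for one factor map and the zero potential. We prove it by joining two maximizers at a random place. This idea is the entropy argument against phase transitions in one dimension (see Simon and Sokal \cite{SS}), and Pavlov \cite{Pav} used it for ordinary equilibrium states.

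\begin{theorem}\label{unique}
If $X$ has weak specification, then $h^\theta$ has exactly one maximizer.
\end{theorem}

\begin{proof}
For $u\in B_a(X)$ and $v\in B_b(X)$, fix a word $u*v\in B_{a+b+p}(X)$ that begins with $ugv$ for some $g$ with $|g|\le p$. Once $a$, $b$ and $|g|$ are known, $u*v$ determines $(u,v)$, and $\pi(u*v)$ determines $(\pi u,\pi v)$. So for independent random words of fixed lengths,
\begin{equation}\label{glue}
H^\theta(u*v)\ge H^\theta(u)+H^\theta(v)-c,\qquad c=\log(p+1).
\end{equation}
Taking $u$ and $v$ optimal gives $\log S_{a+b+p}\ge\log S_a+\log S_b-c$. By iteration, $\log S_{q(n+p)-p}\ge q\log S_n-(q-1)c$. Dividing by $q$ and letting $q\to\infty$, we obtain
\begin{equation}\label{bound}
\log S_n\le(n+p)P+c.
\end{equation}

If the maximizer is not unique, the Krein--Milman theorem gives two ergodic maximizers $\mu\ne\mu'$. Choose a word $t$ with $\mu[t]\ne\mu'[t]$, and fix $r\ge1$. Let $x$, $x'$ and $I$ be independent, with laws $\mu$, $\mu'$ and the uniform law on $\{1,\dots,r\}$. Put
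$$w=x_1^{In}*(x')_1^{(r+1-I)n}\in B_{(r+1)n+p}(X).$$
By (\ref{inf}) and (\ref{glue}), applied for each value of $I$,
$$\theta H(w\mid I)+(1-\theta)H(\pi w\mid I)\ge(r+1)nP-c.$$
Cut the first $(r+1)n$ symbols of $w$ into $r+1$ segments of length $n$. The first $I$ of them are segments of $x$. The others agree with consecutive segments of $x'$ up to at most $p$ symbols at each end. By the ergodic theorem, as $n\to\infty$, the frequency of $t$ tends in probability to $\mu[t]$ in the former and to $\mu'[t]$ in the latter. Thus $I$ can be read from $w$ with error probability tending to $0$, and $H(I\mid w)\to0$ by Fano's inequality. It follows that $H(w)=H(w\mid I)+\log r-o(1)$. Since also $H(\pi w)\ge H(\pi w\mid I)$, inequalities (\ref{jensen}) and (\ref{bound}) yield
$$(r+1)nP-c+\theta\log r-o(1)\le H^\theta(w)\le\big((r+1)n+2p\big)P+c.$$
Hence $\theta\log r\le2pP+2c$ for every $r$, which is impossible.
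\end{proof}

Now let $l>m\ge2$ be integers, let $T$ be the endomorphism of the two-dimensional torus with matrix $\operatorname{diag}(l,m)$, and take $\theta=\log m/\log l$. Let $X$ be a subshift whose symbols are pairs $(a,b)$ with $0\le a<l$ and $0\le b<m$. Put $\pi(a,b)=b$ and $Y=\pi(X)$. The associated carpet is $K=\chi(X)$, where
$$\chi\big((a_i,b_i)_{i\geq 1}\big)=\Big(\sum_{i\geq 1} a_il^{-i},\ \sum_{i\geq 1} b_im^{-i}\Big).$$
The ergodic $T$-invariant measures on $K$ are the images $\chi\mu$ of the ergodic $\mu\in M(X)$. As in \cite{Y}, the geometric input is the following theorem.

\begin{theorem}[Kenyon and Peres \cite{KP}]\label{kp}
For ergodic $\mu\in M(X)$ we have $\dim_H\chi\mu=h^\theta(\mu)/\log m$, and $\dim_HK$ is the maximum of these numbers.
\end{theorem}

\begin{corollary}
For every subshift $X$ as above,
$$\dim_HK=\frac{P}{\log m}=\lim_{n\to\infty}\frac{\log S_n}{n\log m}.$$
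The ergodic $T$-invariant measures of full dimension on $K$ are the images under $\chi$ of the ergodic equilibrium states for $-(1-\theta)F\circ\pi$. If $X$ has weak specification, there is exactly one such measure.
\end{corollary}

\begin{proof}
Combine Theorems \ref{weighted}, \ref{unique} and \ref{kp}.
\end{proof}

By Corollary \ref{counts}, integrals of $F$ may be computed from either $|D_n|$ or $|E_n|$. This gives the dimension formulas in the forms stated in \cite[Theorems 4.1 and 4.4]{Y}. In particular, the formula involving $S_n$ does not require the functions $|D_n|$ to be continuous.

\section{Examples}

The two extreme cases of Lemma \ref{lower} show the roles of its two ingredients, the limit in $k$ and the ergodic theorem.

\begin{example}[A one-point factor]
If $Y$ is a point, then $F=h_{\rm top}(X)$, and Theorem \ref{main} says that $X$ carries a measure of entropy $h_{\rm top}(X)$ and none of larger entropy. Here $z$ is a concatenation of independent uniform words from $B_k(X)$. For the golden mean shift, the forbidden word $11$ appears at the junctions, so $0<\mu_k[11]\le1/k$. No $\mu_k$ lies in $M(X)$, but every limit point does.
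\end{example}

\begin{example}[Full shifts]
If $X=A^{\N}$, then $|D_n(y)|=\prod_{i\le n}N(y_i)$. So $F$ is the upper ergodic average of $y\mapsto\log N(y_1)$, and $\int F\,d\nu=c_1$ is an instance of Birkhoff's theorem. No limit in $k$ is needed, since $\mu_1$ is already a lift of maximal relative entropy.
\end{example}

\section{Problems}

Our arguments do not give the Gibbs and mixing properties obtained in \cite{Y,F}. Can the proof of Theorem \ref{unique} be refined to yield them, say for mixing shifts of finite type? Also, Lemma \ref{lower} depends on an ambient full shift, in which blocks can be joined freely and entropy is upper semi-continuous. Is there a comparably short proof of the relative variational principle for general compact systems?

\end{document}
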